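# SINR diagrams with interference cancellation: linear size without compactness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avin, Cohen, Haddad, Kantor, Lotker, Parter and Peleg proved that a uniform-power SINR diagram with successive interference cancellation has $O(1)$ cells per station if $\beta^{1/\alpha}\ge5$, and $O(n^{2d})$ cells per station in general. We prove the $O(1)$ bound for all $\beta>1$ and $\alpha>0$ in every fixed dimension, and we show that it fails at $\beta=1$. We also determine the size of the constant. For $\beta^{1/\alpha}=1+\varepsilon$ its worst-case value is $\varepsilon^{-(d+1/2)+o(1)}$. For fixed $\alpha$ and $\beta\downarrow1$ it is $\Theta((\log\log\frac1{\beta-1})^d)$. Finally, it is bounded independently of the dimension if and only if $\beta^{1/\alpha}$ exceeds the tribonacci constant $1.839\ldots$

## 1. Introduction

### The model

A network consists of a set $S\subset\mathbb R^d$ of $n\ge2$ unit-power stations, a path-loss exponent $\alpha>0$, a threshold $\beta$ and a noise level $N\ge0$. We assume that $\beta>1$, or that $\beta=1$ and $N>0$.

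When the stations in $U\subseteq S$ have not yet been cancelled, a station $a\in U$ can be decoded on the set
$$
H(a\mid U)=\Big\{p\in\mathbb R^d:\ N|p-a|^\alpha+\sum_{t\in U\setminus\{a\}}\Big(\frac{|p-a|}{|p-t|}\Big)^{\alpha}\le\frac1\beta\Big\}.\tag{1}
$$
A term with zero denominator is $+\infty$. For a sequence $\sigma=(s_1,\dots,s_k)$ of distinct stations, put
$$
H(\sigma)=\bigcap_{i=1}^kH\big(s_i\mid S\setminus\{s_1,\dots,s_{i-1}\}\big).
$$
The sequence is *feasible* if $H(\sigma)\ne\emptyset$. As in [1], the *zone* of $s$ is the union of the sets $H(\sigma)$ over all sequences ending in $s$. Its connected components are its *cells*.

For given $d,\alpha,\beta,N$, let $K(n)$ be the maximum number of cells of one zone in an $n$-station network. Let $K^{\rm tot}(n)$ be the maximum of the sum of these numbers over all zones. Every zone contains its station, so $n\le K^{\rm tot}(n)\le nK(n)$. Throughout,
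$$
c=\beta^{1/\alpha},\qquad \varepsilon=\min\{1,c-1\}.
$$
The number $c$ is the *compactness parameter* of [1]. Logarithms are natural and balls are closed.

### Previous results

Avin et al. [1] proved the following for $\beta>1$.

* In general, $K(n)=O(n^{2d})$.
* If $c\ge5$, then $K(n)=O(1)$ and $K^{\rm tot}(n)=O(n)$, in any dimension.
* A list of $O(n^{2d})$ sequences containing all feasible sequences of a given zone can be computed in time $O(n^{2d+1})$.

The condition $c\ge5$ means $\beta\ge25$ for $\alpha=2$, and $\beta\ge625$ for $\alpha=4$. The authors note that 5 can be lowered slightly.

To my knowledge these are still the best bounds on the number of cells. Later work includes convexity theorems for zones without cancellation [3], and data structures for approximate queries with cancellation [4].

### New results

The first theorem removes the compactness hypothesis.

**Theorem 1.** For all $d\ge1$, $\alpha>0$, $\beta>1$ and $N\ge0$, we have $K(n)\le(33/\varepsilon^2)^{2d}$. Thus $K^{\rm tot}(n)=\Theta(n)$ for fixed $d$ and $\varepsilon$. In that setting, a list of $O(1)$ sequences containing all feasible sequences of a given zone can be computed in time $O(n\log n)$.

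The second theorem determines the joint dependence on $n$ and $\varepsilon$ up to a factor $\varepsilon^{-o(1)}$. Put
$$
F(n,\varepsilon)=\min\big\{n^{2d},\ n\,\varepsilon^{-(d-1/2)},\ \varepsilon^{-(d+1/2)}\big\}.
$$

**Theorem 2.**

(a) For all $\alpha>0$, $\beta>1$ and $N\ge0$,
$$K(n)=O_d\big(F(n,\varepsilon)\log(2/\varepsilon)\big).$$

(b) Fix $\beta_0>1$. For all $\alpha>0$, $\beta\ge\beta_0$ and $N\ge0$,
$$
K(n)\ge K^{\rm tot}(n)/n=\Omega_{d,\beta_0}\Big(F(n,\varepsilon)\,e^{-C\sqrt{\log(2/\varepsilon)}}\Big),
$$
where $C$ is an absolute constant.

When $\alpha$ is fixed and $\beta$ approaches 1, the growth is much slower, and we find its exact order. Let $\Lambda=\log\log\frac{16}{\beta-1}$, with $\Lambda=\infty$ at $\beta=1$.

**Theorem 3.** Uniformly in $n$, $N$ and $\beta\in[1,2]$, both $K(n)$ and $K^{\rm tot}(n)/n$ are $\Theta_{d,\alpha}(\min\{n,\Lambda\}^d)$. In particular $K^{\rm tot}(n)=\Theta(n^{d+1})$ at $\beta=1$, so the hypothesis $\beta>1$ in Theorem 1 is sharp.

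The bound of [1] for $c\ge5$ does not depend on $d$. The last theorem gives the optimal replacement for 5 in such a bound. Let $K_d^*(c)$ be the supremum of the number of cells of a zone over all networks in $\mathbb R^d$ with $\beta^{1/\alpha}=c$. Let $\tau=1.8392\ldots$ be the real root of $x^3=x^2+x+1$.

**Theorem 4.**

(a) If $c>\tau$ and $m(c)=1+\dfrac{2c}{c^3-c^2-c-1}$, then
$$m(c)\le\sup_dK_d^*(c)\le1+480\,m(c).$$

(b) $K_d^*(\tau)\ge d+2$.

(c) If $1<c<\tau$, then $K^*_d(c)=e^{\Theta_c(d)}$.

## 2. Preliminaries

The following lemma is due to Avin et al. [2] for $\alpha=2$, and to Kantor, Lotker, Parter and Peleg [3] in general. We include a short proof.

**Lemma 5.** The set $H=H(a\mid U)$ is closed and convex.

*Proof.* Take $a=0$ and let $G(p)$ be the left side of the inequality in (1). It is continuous with values in $[0,\infty]$, so $H$ is closed. If $U=\{0\}$, then $H$ is a ball or all of $\mathbb R^d$.

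Otherwise, suppose that a point $z\notin H$ lies between two points of $H$. For $t\in U\setminus\{0\}$, the affine function $\ell_t(x)=|x-t|^2-|x|^2$ is nonnegative on $H$, and hence at $z$. In particular $z\notin U$. For $x\notin U$,
$$
G(x)=N\big(|x|^{-2}\big)^{-\alpha/2}+\sum_t\big(1+\ell_t(x)/|x|^2\big)^{-\alpha/2}.
$$
Apply the tangent-line inequality for the convex decreasing function $y^{-\alpha/2}$ to each term. This gives
$$
G(x)\ge G(z)-\big(\ell(x)/|x|^2-\mu\big),
$$
where $\ell=w+\sum_tw_t\ell_t$ with $w\ge0$ and $w_t>0$, and $\mu=\ell(z)/|z|^2\ge0$.

So the concave function $\ell(x)-\mu|x|^2$ is positive on $H\setminus\{0\}$. It is also positive at $0$, and it vanishes at $z$. This is a contradiction. ∎

Fix a station $s$ and place it at the origin. For each feasible sequence $\sigma$ ending in $s$, choose one *witness* $p\in H(\sigma)$. We call the entries of $\sigma$ the stations *decoded at $p$*. By (1), $\sigma$ lists the stations of $B(p,|p|)$ in strictly increasing order of distance from $p$.

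Hence the sets $H(\sigma)$ of one zone are disjoint. They are closed and convex by Lemma 5, so the nonempty ones are exactly the cells. **It therefore suffices to count witnesses.**

Let $p\ne q$ be witnesses. Both sequences end in $s$, so neither is a prefix of the other. Let $a$ and $b$ be their respective entries at the first position where they differ. Then
$$
|p-a|<|p-b|,\qquad |q-b|<|q-a|.\tag{2}
$$
We say that $\{a,b\}$ *distinguishes* $p$ and $q$. Its bisector strictly separates them. An arrangement of $h\ge1$ hyperplanes has $O_d(h^d)$ faces of all dimensions [9]. This gives the bound $O_d(n^{2d})$ of [1].

Suppose $a$ is decoded at $p$ and $b$ is any other station. By (1), the larger of $|p-a|,|p-b|$ is at least $c$ times the smaller. Thus
$$
(1-1/c)\max\{|p-a|,|p-b|\}\le\big||p-a|-|p-b|\big|\le|a-b|.\tag{3}
$$
Note that $1-1/c\ge\varepsilon/2$.

Let $\rho$ be the distance from $s$ to the nearest other station. If $\beta>1$, the witness of a sequence of length at least two satisfies
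$$
\frac\rho2\le|p|\le\frac{c\rho}{c-1}\le\frac{2\rho}\varepsilon.\tag{4}
$$
The first inequality holds because $B(p,|p|)$ contains another station. The upper bounds follow from (3) and hold for every witness.

For the lower bounds, say that $p$ *strictly decodes* $S_0$ if, in the noiseless network $S_0$, it decodes all stations successively with strict inequality in (1) at each step.

**Lemma 6.** Suppose $|S_0|\le n/2$, and $M$ points strictly decode $S_0$ in pairwise different orders. Then $K^{\rm tot}(n)\ge nM/2$ for every admissible $N$.

*Proof.* Add the stations $Z^ie_1$ for $1\le i\le n-|S_0|$. As $Z\to\infty$, the new terms in the old inequalities tend to zero. So do the sums in (1) for the new stations, taken in order. For large $Z$, all $M$ points therefore strictly decode the whole network.

Now shrink the configuration. Ratios of distances are unchanged, and the noise terms tend to zero. Each new station then ends at least $M$ feasible sequences. ∎

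## 3. Proof of Theorem 1

The maximum in (3) is at least $|a-b|/2$. So the distances in (3) differ by at least $\varepsilon|a-b|/4$.

First we count the possible sets $T$ of decoded stations. Take a maximal $\varepsilon\rho/8$-separated subset of $B(0,2\rho/\varepsilon)$. By comparing volumes, it has at most $(33/\varepsilon^2)^d$ points. By (4), each witness $p$ is at distance less than $\varepsilon\rho/8$ from one of these points, say $x$. Moving from $p$ to $x$ changes no distance comparison between $s$ and another station. Thus $T=S\cap B(x,|x|)$.

Next fix $T$ with $|T|\ge2$. Let $a,b$ be a closest pair in $T$, at distance $\delta$. By (3), every witness $p$ with decoded set $T$ lies in $B(a,2\delta/\varepsilon)$. Every point at distance less than $\varepsilon\delta/8$ from $p$ orders $T$ as $p$ does. A second net of the same size shows that $T$ has at most $(33/\varepsilon^2)^d$ feasible orders. This proves the bound.

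For the algorithm, replace the nets by sufficiently fine grids, of size $O_{d,\varepsilon}(1)$. It then performs $O(1)$ linear scans, closest-pair computations and sorts. Each takes time $O(n\log n)$; see [8] for closest pairs. ∎

## 4. Proof of Theorem 2(a)

Constants in this section depend only on $d$. Put $k=\lceil\varepsilon^{-1/2}\rceil+1\le3\varepsilon^{-1/2}$. If $n<k$, the bound $O(n^{2d})$ is already $O(F)$. So assume $n\ge k$. Discard the witness of the one-term sequence $(s)$.

We will cover the witnesses by cubes whose size is governed by the distance to the $k$-th nearest station. This choice of scale is in the spirit of Har-Peled and Kumar [6].

Since $\log(1+\varepsilon)\ge\varepsilon\log2$, for every witness $p$ and every $x>0$,
$$
\text{at most $5/\varepsilon$ stations decoded at $p$ have distance from $p$ in }[x,16x].\tag{5}
$$

Let $r(x)$ be the least radius for which $B(x,r(x))$ contains at least $k$ stations. This function is positive and 1-Lipschitz. Call a witness $p$ *inner* if $r(p)\le|p|/8$, and *outer* otherwise. For inner $p$, the set $A(p)=S\cap B(p,r(p))$ consists of the first $k$ stations decoded at $p$. Let $X$ be the union of these sets.

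**Lemma 7.** $|X|=O(1/\varepsilon)$.

*Proof.* Partition the unit sphere into $O(1)$ sets of diameter at most $1/2$, and group the inner witnesses by their directions. Let $q$ have the largest norm in one group. Take $p$ in this group and $t\in A(p)$. With $p'=|p|q/|q|$,
$$
|t-q|\le|t-p|+|p-p'|+|p'-q|\le\frac{|p|}8+\frac{|p|}2+|q|-|p|<|q|.
$$
So $t$ is decoded at $q$. We show that $t$ is among the last $5/\varepsilon$ or the first $10/\varepsilon$ stations decoded at $q$, which proves the lemma. Let $D=|p-q|$.

Suppose $D>|p|/4$. Then $|q|<5D$, and
$$|t-q|\ge D-|p|/8>D/2>|q|/10.$$
By (5), $t$ is among the last $5/\varepsilon$.

Suppose $D\le|p|/4$. Put $x=\max\{D,r(p)\}\le|p|/4$, so that $|t-q|\le2x$. By (5), at most $5/\varepsilon$ stations decoded at $q$ have distance from $q$ in $[x/4,2x]$. It remains to count the stations in $B(q,x/4)$.

* If $D<x/2$, they are within $3x/4<r(p)$ of $p$. So there are fewer than $k\le5/\varepsilon$ of them.
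* If $D\ge x/2$, their distances from $p$ lie in $[x/4,5x/4]$. Since $5x/4<|p|$, they are decoded at $p$. By (5) there are at most $5/\varepsilon$ of them. ∎

For each witness put $f(p)=\min\{r(p),|p|/8\}$. Assign $p$ to the half-open dyadic cube that contains it and has diameter in $(f(p)/8,f(p)/4]$.

**Lemma 8.** The number of cubes used is $O\big((1+|X|/k)\log(2/\varepsilon)\big)$.

*Proof.* By (4), the cubes of outer witnesses have $O(\log(2/\varepsilon))$ possible diameters. Such a cube of diameter $\delta$ is within $64\delta$ of the origin. So there are $O(1)$ cubes of each diameter.

For each cube used by an inner witness, choose one such witness $p$, and charge $1/k$ to every $t\in A(p)$. We have $r(t)\le r(p)+|p-t|\le2r(p)$. Another station lies within $r(t)$ of $t$, so (3) gives $|p-t|\le2r(t)/\varepsilon$. Therefore
$$
r(t)/2\le r(p)\le3r(t)/\varepsilon.
$$
Thus the cubes charging $t$ have $O(\log(2/\varepsilon))$ possible diameters. A cube of diameter $\delta$ that charges $t$ is within $8\delta$ of $t$. Each $t\in X$ therefore receives total charge $O(\log(2/\varepsilon)/k)$. ∎

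**Lemma 9.** Each cube is assigned $O(\varepsilon^{-d})$ witnesses.

*Proof.* Let $Q$ be a used cube of diameter $\delta$. Let $Y$ be the set of stations within distance $\delta$ of $Q$. If $p$ is assigned to $Q$, then $Y\subseteq B(p,2\delta)$ and $2\delta<r(p)$. Hence $|Y|<k$.

Take all bisectors of pairs in $Y$, together with the axis-parallel hyperplanes that cut $Q$ into $\lceil4/\varepsilon\rceil^d$ equal subcubes. These are $O(k^2+1/\varepsilon)=O(1/\varepsilon)$ hyperplanes, so their arrangement has $O(\varepsilon^{-d})$ faces.

Let $\{a,b\}$ distinguish two witnesses $p,q$ assigned to $Q$. If $a,b\in Y$, their bisector separates $p$ and $q$. Otherwise, (2) and (3) give
$$
\varepsilon\delta/2\le|p-b|-|p-a|<2|p-q|.
$$
Then $|p-q|>\varepsilon\delta/4$, so no closed subcube contains both points. In either case $p$ and $q$ lie in different faces. ∎

By Lemmas 7–9 and $|X|\le n$, the number of witnesses is
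$$
O\Big(\varepsilon^{-d}\big(1+\sqrt\varepsilon\min\{n,1/\varepsilon\}\big)\log(2/\varepsilon)\Big).
$$
Since $n\ge\varepsilon^{-1/2}$, this is $O(F\log(2/\varepsilon))$. ∎

## 5. Proof of Theorem 2(b)

It is classical that $k$ points can have $\Theta(k^{2d})$ distance orders [5]. We need a version in which the orders have large gaps, and in which the points also remain well separated when viewed from far along the first axis.

**Lemma 10.** There are constants $\gamma,\eta\in(0,1]$, depending only on $d$, with the following property. For every $k\ge1$ there is a set $G\subset B(0,2)$ of at most $18dk$ points such that:

1. Distinct $a,b\in G$ satisfy $|a-b|\ge\gamma/k$ and $|\langle a-b,e_1\rangle|\ge\gamma|a-b|$.
2. There are $\Omega_d(k^{2d})$ points of $B(0,1/8)$ that order $G$ by distance in pairwise different ways. From each of them, the distances to $G$ are positive and pairwise differ by at least $\eta/k^2$.

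*Proof.* **Construction.** Define unit vectors
$$
u_0=-e_1,\qquad u_1=e_1,\qquad u_j=3^{1-j}e_1+\sqrt{1-9^{1-j}}\,e_j\quad(2\le j\le d).
$$
The vectors $u_j-u_0$, $1\le j\le d$, form a basis. Choose $\kappa\in(0,1]$ such that $|u_i-u_j|\ge\kappa$ for $i\ne j$, and
$$\max_j|\langle u_j-u_0,w\rangle|\ge\kappa|w|\qquad\text{for all }w.$$
Let $\Gamma_j=\{xu_j:1\le x\le2\}$ and $V=B(0,\kappa/8)$.

On each $\Gamma_j$ with $j\ge1$, place $16k+1$ equally spaced points, including the endpoints. On $\Gamma_0$, place the points $b_i=y_iu_0$ for $1\le i\le k$. Here the $y_i$ are independent, and $y_i$ is uniform in
$$
\Big[\frac54+\frac{2i-2}{4k},\ \frac54+\frac{2i-1}{4k}\Big].
$$
The segments $\Gamma_j$ project injectively onto disjoint compact intervals of the first axis. So property 1 holds for every outcome, with a suitable $\gamma$.

For $p\in V$ and $a\in\Gamma_j$, the unit vector $(a-p)/|a-p|$ is within $2|p|/|a|\le\kappa/4$ of $u_j$. Write $\phi_{ab}(p)=|p-a|-|p-b|$. On $V$ we then have
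$$
\frac12\le\frac{\partial}{\partial x}|p-xu_j|\le1\quad(1\le x\le2),\qquad
\big|\nabla\phi_{ab}-(u_i-u_j)\big|\le\frac\kappa2\quad(a\in\Gamma_j,\ b\in\Gamma_i).\tag{6}
$$

**Few pairs of viewpoints have the same order.** Fix $p\ne q$ in $V$ and put $D=|p-q|$. After exchanging $p$ and $q$ if necessary, some $j\ge1$ satisfies $\langle u_0-u_j,q-p\rangle\ge\kappa D$. By (6),
$$\phi_{ab}(q)-\phi_{ab}(p)\ge\kappa D/2\qquad(a\in\Gamma_j,\ b\in\Gamma_0).$$
Hence the bisector of $a$ and $b_i$ strictly separates $p$ from $q$ whenever
$$
0<|p-b_i|-|p-a|<\kappa D/2.\tag{7}
$$

As $y_i$ varies, $|p-b_i|$ sweeps an interval $J\subseteq[9/8,15/8]$ of length at least $1/(8k)$. The distances from $p$ to $G\cap\Gamma_j$ increase from at most $9/8$ to at least $15/8$, in steps of at most $1/(16k)$. So one of these distances, say $|p-a|$, lies in the first $1/(16k)$ of $J$. For this $a$, (6) shows that (7) has probability at least
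$$4k\min\{\kappa D/2,\ 1/(16k)\}.$$

These events are independent for different $i$. So the probability that no bisector strictly separates $p$ and $q$ is at most $e^{-2\kappa k^2D}+e^{-k/4}$.

Let $E\subseteq V\times V$ be the set of pairs not strictly separated by any bisector. Integrating this probability shows that the expected volume of $E$ is $O_d(k^{-2d})$. Fix an outcome with $\operatorname{vol}E=O_d(k^{-2d})$.

**Many viewpoints have large gaps.** For distinct $a,b\in G$ on the same segment, (6) gives $|\phi_{ab}|\ge1/(32k)$ on $V$. For $a,b$ on different segments, $\phi_{ab}$ has derivative at least $\kappa/2$ in a fixed direction. The subset of $V$ where $|\phi_{ab}|<\eta/k^2$ therefore has volume $O_d(\eta/k^2)$.

There are $O_d(k^2)$ pairs. So for small $\eta$, the set $W\subseteq V$ where all gaps are at least $\eta/k^2$ has at least half the volume of $V$.

Partition $W$ into classes $W_1,\dots,W_m$ according to distance order. The sets $W_i\times W_i$ are disjoint subsets of $E$. By Cauchy–Schwarz,
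$$
(\operatorname{vol}W)^2\le m\sum_i(\operatorname{vol}W_i)^2\le m\operatorname{vol}E.
$$
Thus $m=\Omega_d(k^{2d})$. ∎

Let $r_3(k)$ be the largest size of a subset of $\{1,\dots,k\}$ with no nontrivial three-term arithmetic progression. Behrend [7] proved that $r_3(k)\ge ke^{-C\sqrt{\log k}}$ for an absolute constant $C$.

**Lemma 11.** There is $\eta_0=\eta_0(d)>0$ with the following property. For $1\le M\le r_3(k)$, some set of at most $18dkM$ points has $\Omega_d(Mk^{2d})$ distance orders, each realized by a viewpoint from which consecutive distances have ratio at least $1+\eta_0/k^2$.

*Proof.* Let $I\subseteq\{1,\dots,k\}$ be progression-free with $|I|=M$, and let $R=7/\gamma$. Take the union of the copies $G_i=G+Rie_1$ for $i\in I$, and translate the viewpoints of Lemma 10 with each copy.

Let $p$ be a viewpoint of $G_i$. Its distance to any point of $G_j$ is within 3 of $R|j-i|$. In particular, all its distances are at most $Rk$. We check three kinds of pairs.

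* For two points of $G_i$, the ratio of distances is at least $1+\eta/(3k^2)$.
* Consider points of $G_j$ and $G_l$ with $j\ne l$. Since $I$ is progression-free, $|j-i|\ne|l-i|$. So the distances differ by at least $R-6\ge1$.
* Consider distinct $a,b\in G_j$ with $j\ne i$. Then $a+b-2p=2R(j-i)e_1+z$ with $|z|\le6$. By property 1,
$$
\big||p-a|-|p-b|\big|=\frac{|\langle a-b,a+b-2p\rangle|}{|p-a|+|p-b|}\ge\frac{2\gamma R|j-i|-6}{2R|j-i|+6}\,|a-b|\ge\frac{\gamma^2}{3k}.
$$

In each case the ratio is at least $1+\eta_0/k^2$ for a suitable $\eta_0$. The point nearest to $p$ lies in $G_i$, so viewpoints of different copies give different orders. ∎

We now prove Theorem 2(b). Choose an integer $h$ with $\beta_0^{h-1}\ge2$. Choose $\eta_1\in(0,1/(36d)]$ with $2^h\eta_1^2\le\eta_0$, and put
$$
k=\big\lfloor\eta_1\min\{n,\varepsilon^{-1/2}\}\big\rfloor.
$$
If $k=0$, then $F=O_{d,\beta_0}(1)$ and there is nothing to prove.

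Otherwise $\varepsilon<1$, so $c=1+\varepsilon$. Apply Lemma 11 with $M=\min\{r_3(k),\lfloor n/(36dk)\rfloor\}\ge1$. This uses at most $n/2$ stations. Consecutive distances have ratio at least $1+2^h\varepsilon\ge c^h$. Each interference sum in (1) is therefore less than
$$
\sum_{j\ge1}\beta^{-hj}=\frac1{\beta^h-1}\le\frac1\beta.
$$
So every viewpoint strictly decodes these stations. Lemma 6 and Behrend's bound give
$$
K^{\rm tot}(n)/n=\Omega\big(\min\{k^{2d+1},nk^{2d-1}\}\,e^{-C\sqrt{\log k}}\big).
$$
The minimum is $\Omega(F)$ both when $k\asymp n$ and when $k\asymp\varepsilon^{-1/2}$. Also $k\le2/\varepsilon$. ∎

## 6. Proof of Theorem 3

Constants in this section depend only on $d$ and $\alpha$. Note that $\Lambda>1$.

### Upper bound

We may assume $n\ge3$. Put $\lambda=2^{1/\alpha}$. If $a$ is decoded at a witness $p$, and $b,t$ are two stations farther from $p$ than $a$, then (1) gives
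$$
\Big(\frac{|p-a|}{|p-b|}\Big)^\alpha+\Big(\frac{|p-a|}{|p-t|}\Big)^\alpha\le1.\tag{8}
$$
This implies the following.

> (∗) If at least one of three stations is decoded at $p$, their largest distance from $p$ is at least $\lambda$ times their smallest.

Let $\rho'$ be the distance from $s=0$ to the second nearest other station. By (∗), every witness satisfies $|p|+\rho'\ge\lambda(|p|-\rho')$, so $|p|=O(\rho')$. If $|p|<\rho'/2$, only $s$ and its nearest neighbour can be decoded at $p$. There are at most two such witnesses, and we discard them.

Let $L_0\ge6$ be a sufficiently large constant depending on $\alpha$. Split the remaining witnesses into $O(1)$ groups of diameter at most $\rho'/(4L_0)$. Fix a group $P$ with at least two points. Rescale so that its diameter is $|p_0-q_0|=1$, where $p_0,q_0\in P$. All inequalities used below are unaffected by this rescaling. Now $|p|\ge2L_0$ for all $p\in P$.

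Write $R(t)=|p_0-t|$. Call $\{a,b\}$ *critical* if it distinguishes two points of $P$. Its *level* is $\max\{R(a),R(b)\}$. The bisectors of critical pairs separate all points of $P$ from one another. So it suffices to show that there are $O(\min\{n,\Lambda\})$ critical pairs.

**Small levels.** Every station in $B(p_0,L_0)$ is decoded at both $p_0$ and $q_0$. Its distance from at least one of them lies in $[1/2,L_0+1]$. By (∗) there are $O(1)$ such stations. Hence there are $O(1)$ critical pairs of level at most $L_0$.

**Large levels.** Let $\{a,b\}$ have level $L>L_0$ and distinguish $p,q\in P$. Put $x=|p-a|$. The bisector of $a,b$ meets the segment $pq$, and every point of this segment is within distance 1 of both $p$ and $p_0$. Therefore
$$
|R(a)-R(b)|\le2,\qquad x<|p-b|\le x+2,\qquad L/2\le L-3\le x\le L+1.
$$
It follows that
$$
\beta\le(|p-b|/x)^\alpha\le e^{4\alpha/L}.\tag{9}
$$
For $1<\beta\le2$ this gives $L\le8\alpha/(\beta-1)$.

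Let $t\notin\{a,b\}$ be a station with $R(t)\ge L-2$. If $R(t)\le L+2$, then $a,b,t$ all have distance from $p$ in $[L-3,L+3]$. This contradicts (∗) when $L_0$ is large.

So $|p-t|>L+1\ge x$. By (8) and (9), $(x/|p-t|)^\alpha\le4\alpha/L$. Putting $\nu=1+1/(2\alpha)$, we get, for large $L_0$,
$$
R(t)\ge\frac L2\Big(\frac L{4\alpha}\Big)^{1/\alpha}-1\ge L^\nu.
$$

Any other critical pair of level at least $L$ contains such a station $t$. Its level is therefore at least $L^\nu$.

Thus the critical pairs of level above $L_0$ have distinct levels, so there are at most $n$ of them. Their levels grow at least as fast as the iteration $L\mapsto L^\nu$, and for $\beta>1$ they are at most $8\alpha/(\beta-1)$. So there are also only $O(\Lambda)$ of them.

### Lower bound

Let $m=\lfloor\eta_2\min\{n,\Lambda\}\rfloor$, where $0<\eta_2\le1/(4d)$ is a small constant. The bound is trivial if $m=0$, so assume $m\ge1$.

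Let $R_1=C_1m$ for a large constant $C_1$, and let $R_{i+1}=R_i^{1+2/\alpha}$. Enumerate the pairs $(j,l)\in\{1,\dots,d\}\times\{1,\dots,m\}$. For the $i$-th pair, place two stations at $(l\pm R_i)e_j$. Their bisector is $x_j=l$. Hence the $(m+1)^d$ points of $\{\frac12,\frac32,\dots,m+\frac12\}^d$ give different distance orders.

From any of these points, the two distances to the $i$-th pair lie in $[R_i/2,2R_i]$. Their squares differ by at least $2R_i$, so the distances differ by at least $1/2$. In the sum (1) for the nearer station, its partner contributes at most
$$
\Big(1-\frac1{4R_i}\Big)^\alpha\le1-\frac\alpha{8R_i}.
$$
For either station of the pair, all later pairs together contribute at most
$$
2\sum_{h>i}(4R_i/R_h)^\alpha\le4^{\alpha+1}R_i^{-2}\le\frac\alpha{16R_i}.
$$
Both estimates hold when $C_1$ is large. Every interference sum is then at most $1-\alpha/(16R_{dm})$. All the chosen points therefore strictly decode these stations, provided that
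$$\beta-1<\frac{\alpha}{16R_{dm}}.$$

This condition is automatic at $\beta=1$. Otherwise it reads $R_{dm}<(\alpha/256)\exp(e^\Lambda)$. We have
$$\log R_{dm}\le(1+2/\alpha)^{dm}\log(C_1m)\le e^{O(m)},\qquad 1\le m\le\eta_2\Lambda.$$
So the condition holds when $\eta_2$ is small. We used $2dm\le n/2$ stations, and Lemma 6 completes the proof. ∎

## 7. Proof of Theorem 4

### Upper bound for $c>\tau$

Discard the witness of $(s)$. For every other witness $p$, let $T_p\ne\emptyset$ be the set of stations decoded before $s=0$. Then
$$
|p-t|\le|p|/c\quad(t\in T_p),\qquad |p-t|\ge c|p|\quad(t\notin T_p\cup\{s\}).\tag{10}
$$

**Step 1: two sets $T_p,T_q$ are disjoint or nested.** Suppose $t\in T_p\cap T_q$ and $|p|\ge|q|$. For $u\in T_q$,
$$
|p-u|\le|p-t|+|t-q|+|q-u|\le3|p|/c<c|p|,
$$
because $c^2>3$. By (10), $u\in T_p$.

**Step 2: at most $m(c)$ of these sets are pairwise disjoint.** Let $T_{p_1},\dots,T_{p_m}$ be disjoint, and choose $t_i\in T_{p_i}$. Put $\bar p=\frac1m\sum_i p_i$ and $A=\frac1m\sum_i|p_i|^2>0$. By (10),
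$$
\Big(1-\frac1m\Big)(c^2-c^{-2})A\le\frac1{m^2}\sum_{i,j}\big(|p_i-t_j|^2-|p_i-t_i|^2\big)=\frac2m\sum_i\langle p_i-\bar p,t_i\rangle.
$$
We have $\frac1m\sum_i|p_i-\bar p|^2\le A$ and $|t_i|\le(1+1/c)|p_i|$. By Cauchy–Schwarz, the right side is at most $2(1+1/c)A$. Hence
$$1-\frac1m\le\frac{2c}{(c-1)(c^2+1)},$$
which rearranges to $m\le m(c)$.

**Step 3: a strict chain of these sets has at most four members.** Call two stations other than $s$ *equivalent* if they belong to the same sets $T_q$. By (10) and (4), inequivalent stations are at distance at least $(c-1/c)\rho/2>\rho/2$.

By (4), $|p|<9\rho/4$. All but the last three stations of $T_p$ therefore lie within $|p|/c^4<\rho/4$ of $p$, and so they are equivalent. Thus each $T_p$ is a nonempty union of at most four equivalence classes. This proves the claim.

By Steps 1 and 2, the family of sets $T_p$ has at most $m(c)$ minimal members. By Steps 1 and 3, each minimal member is contained in at most four members. So the family has at most $4m(c)$ members.

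**Step 4: each set has at most $120$ feasible orders.** Let $p\ne q$ be witnesses with $T_p=T_q$. Let $j\ge2$ be the last position at which their sequences differ. The first $j$ entries of both sequences form the same set $U$.

Let $a$ and $b$ be the $j$-th entries for $p$ and $q$ respectively. By symmetry assume $|p-a|\ge y:=|q-b|>0$. Since $a$ precedes $b$ at $q$, we have $|q-a|\le y/c$. So
$$
|p-q|\ge y(1-1/c).
$$

Let $u,v$ be a closest pair of $U$, at distance $\delta$. Considering the first two stations decoded at $q$ gives $\delta\le yc^{1-j}(c+1)$. At each of $p,q$, the distances to $u$ and $v$ differ by at most $\delta$, and the larger is at least $c$ times the smaller. Thus each of $p,q$ is within $\delta/(c-1)$ of $u$ or $v$. So
$$
|p-q|\le\delta\,\frac{c+1}{c-1}\le yc^{1-j}\frac{(c+1)^2}{c-1}.
$$
Combining the two bounds gives
$$
c^{j-2}\le\Big(\frac{c+1}{c-1}\Big)^2<c^4,
$$
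where the last inequality is equivalent to $c>\tau$. Hence $j\le5$. All feasible orders of the set agree from position 6 onward, so there are at most $5!=120$ of them.

Including the sequence $(s)$, the zone has at most $1+480\,m(c)$ cells.

### Lower bounds

Put $g(x)=(1+x+x^2-x^3)/(2x)$. Suppose $t_1,\dots,t_m\in\mathbb R^d$ are distinct unit vectors with pairwise inner products less than $g(c)$. We claim that $K_d^*(c)\ge m+1$.

Choose $x>c$ so close to $c$ that these inner products are less than $g(x)$. Take $S=\{0,t_1,\dots,t_m\}$ and $p_i=\frac x{x+1}t_i$. Then $|p_i|=x|p_i-t_i|$. For $j\ne i$,
$$
\frac{|p_i-t_j|^2}{|p_i|^2}>1+\Big(1+\frac1x\Big)^2-2\Big(1+\frac1x\Big)g(x)=x^2.
$$
Take $N=0$ and $\beta=c^\alpha$, with $\alpha$ so large that $mx^{-\alpha}\le c^{-\alpha}$. Then $p_i\in H((t_i,0))$ for every $i$. The sequence $(0)$ is also feasible, which proves the claim.

The $m\ge2$ vertices of a regular simplex in the unit sphere of $\mathbb R^{m-1}$ have pairwise inner products $-1/(m-1)$.

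(a) For $c>\tau$ we have $g(c)=-1/(m(c)-1)$. Take the simplex with $m=\lceil m(c)\rceil-1$ vertices, or a single unit vector if $m=1$.

(b) We have $g(\tau)=0$. Take the simplex with $d+1$ vertices.

(c) For $1<c<\tau$ we have $0<g(c)<1$. Take a maximal subset of $\{\pm d^{-1/2}\}^d$ with pairwise inner products less than $g(c)$. By Hoeffding's inequality, each chosen vector excludes at most a fraction $e^{-dg(c)^2/2}$ of this cube. So $m\ge e^{dg(c)^2/2}$. Theorem 1 supplies the exponential upper bound. ∎

## 8. A remaining gap

The two bounds in Theorem 2 differ by a factor $\exp(O(\sqrt{\log(2/\varepsilon)}))$. They determine the exponent $d+\frac12$, but not the lower-order factor. I do not know whether the loss from progression-free sets in Lemma 11 is inherent.
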